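\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{nonsec}[equation]{}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sn}{\overline{\mathbb R}^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bb}{\overline B}
\newcommand{\mM}{\mathsf M}
\newcommand{\En}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A Wiener criterion for the modulus metric]
{A Wiener criterion and a two-sided estimate for the modulus metric}
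\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugawa, Vuorinen and Zhang proved that the modulus metric $\mu_G$ of a domain
$G\subset\Sn$, $n\ge2$, is complete exactly when $\pa G$ satisfies Martio's
M-condition. We show that this condition is equivalent to the divergence of a
Wiener integral with exponent $n/(n-1)$ in place of the usual $1/(n-1)$. We then
determine $\mu_G(x,y)$, for all domains and all pairs of points, up to a factor
depending only on $n$. We also identify the completion of $(G,\mu_G)$ and solve
two problems of the same authors, on uniform domains and on the Hausdorff
dimension of the boundary of an M-domain.
\end{abstract}
\maketitle

\section{Introduction}

The modulus metric is a conformally invariant substitute for the hyperbolic
metric that is available in every dimension $n\ge2$; see \cite{HKV,Vu}. For a
proper subdomain $G$ of $\Sn=\Rn\cup\{\infty\}$ it is given by
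\[
\mu_G(x,y)=\inf_K\mM(\Delta(K,\pa G;G)).
\]
Here $K$ runs over the curves from $x$ to $y$ in $G$, the family
$\Delta(K,\pa G;G)$ consists of the curves from $K$ to $\pa G$ in $G$, and $\mM$
is the conformal modulus. The function $\mu_G$ is a metric if $\pa G$ has
positive conformal capacity, and it vanishes identically otherwise.

Following O.~Martio \cite{Mar}, one says that $x_0\in\pa G$ satisfies the
\emph{M-condition} if $\mM(\Delta(K,\pa G;G))=\infty$ for every non-degenerate
continuum $K$ with $x_0\in K\subset G\cup\{x_0\}$. If all boundary points do,
$G$ is an \emph{M-domain}. Our starting point is the following result of
T.~Sugawa, M.~Vuorinen and T.~Zhang.

\begin{thmA}[{\cite[Theorem 1.1]{SVZ}}]
For a proper subdomain $G$ of $\Sn$, the pair $(G,\mu_G)$ is a complete metric
space if and only if it is a proper metric space, and this happens if and only
if $G$ is an M-domain.
\end{thmA}

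Like $\mu_G$ itself, the M-condition involves all continua in the domain.
Martio and J.~Sarvas \cite{MS} compared it with conditions on the
\emph{capacity density}
\[
\theta(x,r)=\capa\big(B(x,2r),E\cap\Bb(x,r)\big),\qquad E=\Rn\setminus G.
\]
Our first result is a necessary and sufficient condition in terms of $\theta$
alone.

\begin{thm}\label{thm:wiener}
Let $G$ be a proper subdomain of $\Sn$. A point $x_0\in\pa G\setminus\{\infty\}$
satisfies the M-condition if and only if
\begin{equation}\label{eq:wiener}
\int_0^1\theta(x_0,r)^{n/(n-1)}\,\frac{dr}r=\infty .
\end{equation}
Consequently, $(G,\mu_G)$ is a complete, or equivalently proper, metric space if
and only if \eqref{eq:wiener} holds at every boundary point. (At $\infty$ the
condition is read after an inversion.)
\end{thm}

With the exponent $1/(n-1)$, condition \eqref{eq:wiener} becomes the Wiener
criterion for boundary regularity of $n$-harmonic functions \cite{Maz70,LM}.
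Example \ref{ex:cantor} shows that no exponent other than $n/(n-1)$ works in
Theorem \ref{thm:wiener}. It also gives regular domains in which the M-condition
fails at every boundary point.

Our second result is the quantitative form of Theorem \ref{thm:wiener}. By
M\"obius invariance it suffices to consider domains $G\subsetneq\Rn$. Put
\[
\rho_G(z)=\sup_{r>0}\frac{\theta(z,r)^{n/(n-1)}}r,\qquad
\kappa_G(x,y)=\inf_\gamma\int_\gamma\rho_G\,ds,
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $G$, and
\[
T(x,d)=\sup_{r\ge d}\,\min\big\{\theta(x,r),\,(\log(2r/d))^{1-n}\big\}.
\]
Thus $\kappa_G$ is a capacitary version of the quasihyperbolic metric $k_G$,
whose density is $1/\dist(z,\pa G)$, and $0\le T\le(\log2)^{1-n}$.

\begin{thm}\label{thm:main}
There is a constant $C$ depending only on $n$ such that
\[
C^{-1}\mu_G(x,y)\le\kappa_G(x,y)+T(x,|x-y|)\le C\mu_G(x,y)
\]
for every domain $G\subsetneq\Rn$ and all distinct $x,y\in G$.
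\end{thm}

Nothing is assumed about the boundary. The bounded term $T$ cannot be omitted:
in the unit ball, as $y\to0$, the distance $\mu_G(0,y)$ has order
$(\log(1/|y|))^{1-n}$, while $\kappa_G(0,y)$ has order $|y|$.

When completeness fails, we can say exactly what is missing.

\begin{cor}\label{cor:completion}
Let $G\subset\Sn$ be a domain with $\capa\pa G>0$. The completion of $(G,\mu_G)$
consists of $G$ and exactly one point for each $x_0\in\pa G$ at which
\eqref{eq:wiener} fails.
\end{cor}

By \cite[Theorem 1.2]{SVZ}, the boundary $\pa G$ is uniformly perfect if and
only if $\mu_G\ge b\,\delta_G$ for some $b>0$, where $\delta_G$ is the M\"obius
metric. If $G$ is also uniform, then $\mu_G$ is quasi-isometric to the
quasihyperbolic metric; see A.~N.~Fletcher \cite{Fl}. Theorem \ref{thm:main}
lets us replace $\delta_G$ by the larger Ferrand metric $\sigma_G$ without
assuming uniformity. The facts we need about these notions are recalled in
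Section \ref{sec:appl}.

\begin{cor}\label{cor:UP}
Let $G\subset\Sn$ be a domain with $\card\pa G\ge2$. Then $\pa G$ is uniformly
perfect if and only if $\mu_G\ge b\,\sigma_G$ for some $b>0$. In that case, $G$
is uniform if and only if $\mu_G\le d_1\delta_G+d_2$ for some constants
$d_1,d_2$.
\end{cor}

The last assertion was proved in \cite{SVZ} for simply connected plane domains,
and was expected there to hold in the present generality. It solves
\cite[Open problem 1.9]{SVZ}.

Uniformly perfect sets have positive Hausdorff dimension \cite{JV,RSV}, and
\cite[Open problem 3.12]{SVZ} asks whether the same is true for boundaries of
M-domains. It is not, and we find precisely which Hausdorff measures
$\mathcal H^h$ can vanish on such a boundary.

\begin{thm}\label{thm:size}
Let $h:(0,\infty)\to(0,\infty)$ be non-decreasing. There is an M-domain
$G\subset\Sn$ with $\emptyset\ne\pa G\subset\Rn$ and $\mathcal H^h(\pa G)=0$ if
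and only if
\[
\liminf_{r\to0}h(r)\big(\log(1/r)\big)^{n-1}=0 .
\]
\end{thm}

Section \ref{sec:prelim} compares capacities in balls and in annuli, which is
where the exponent $n/(n-1)$ arises. Theorems \ref{thm:wiener} and
\ref{thm:size} are proved in Section \ref{sec:M}. In Section \ref{sec:mu} we
prove Theorem \ref{thm:main}, first for small distances and then, by means of a
Hardy inequality, for large ones. Section \ref{sec:appl} contains the proofs of
the corollaries.

\section{Preliminary notation and capacity estimates}\label{sec:prelim}

Throughout, $p=n/(n-1)$. Unless stated otherwise, $c$ and $C$ are positive
constants depending only on $n$, whose values may change. We write $B(x,r)$,
$\Bb(x,r)$, $S(x,r)$ for open balls, closed balls and spheres, and
$\lambda B(x,r)=B(x,\lambda r)$. The mean of $u$ over $D$ is $u_D$, and
\[
\nu_u(D)=\int_D|\nabla u|^n\,dz,\qquad \En(u)=\nu_u(\Rn).
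\]

\begin{nonsec}{\bf Capacity.}
Let $F$ be a compact subset of an open set $U\subset\Rn$. A \emph{test function}
for $(U,F)$ is a Lipschitz function $u:\Rn\to[0,1]$ with compact support in $U$
and $u=1$ on $F$. The capacity $\capa(U,F)$ is the infimum of $\En(u)$ over test
functions. It equals $\mM(\Delta(F,\pa U;U))$ \cite[Theorem 9.6]{HKV}. It is
increasing and subadditive in $F$ and decreasing in $U$, and
\begin{equation}\label{eq:ring}
\capa(B(x,R),\Bb(x,r))=\omega_{n-1}(\log(R/r))^{1-n},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere. A closed set of capacity
zero, for instance a point, has Hausdorff dimension zero, and the non-constant
curves meeting it form a family of modulus zero; see \cite{HKV,Vu}.
\end{nonsec}

\begin{nonsec}{\bf Sobolev inequalities.}
Let $D$ be a ball, a cube, or an annulus whose radii have ratio $2$ or $8$. For
$u\in W^{1,n}(D)$ we have the Poincar\'e inequality
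\begin{equation}\label{eq:P}
\int_D|u-u_D|^n\,dz\le C(\diam D)^n\nu_u(D),
\end{equation}
in which $u_D$ may be omitted if $u$ has compact support in $D$. For a ball or a
cube,
\begin{equation}\label{eq:riesz}
|u(z)-u_D|\le C\int_D|\nabla u(w)|\,|z-w|^{1-n}\,dw
\end{equation}
for almost all $z\in D$, and for all $z\in D$ if $u$ is Lipschitz
\cite[Lemma 7.16]{GT}. Averaging over a ball or cube $D'\subset D$ and applying
H\"older's inequality gives
\begin{equation}\label{eq:means}
|u_{D'}-u_D|^n\le C\Big(\log\frac{2\diam D}{\diam D'}\Big)^{n-1}\nu_u(D).
\end{equation}
We also use Gehring's oscillation inequality \cite{Ge}: for Lipschitz $u$ and
almost all $t$,
\begin{equation}\label{eq:osc}
\Big(\osc_{S(x,t)}u\Big)^n\le Ct\int_{S(x,t)}|\nabla u|^n\,d\mathcal H^{n-1}.
\end{equation}
\end{nonsec}

\begin{nonsec}{\bf Capacity densities.}
In the rest of this section $E$ may be any closed subset of $\Rn$. Let
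$A(x,r)=\{z:r/4<|z-x|<2r\}$ and
\begin{gather*}
\alpha(x,r)=\capa\big(A(x,r),\{z\in E:r/2\le|z-x|\le r\}\big),\\
\Sigma(x,r)=\sum_{k=0}^\infty\alpha(x,2^{-k}r),\qquad
W(x,r)=\int_0^r\theta(x,t)^p\,\frac{dt}t .
\end{gather*}
No point lies in more than three of the annuli $A(x,2^{-k}r)$. By
\eqref{eq:ring} we have $\theta\le C$, and so $\theta^p\le C\theta$. If $u$ is a
test function for $\theta(x,r)$, then $\min\{1,(1+\ep)u\}$ is one for all nearby
centres and radii. Hence $\theta$ is upper semicontinuous.

Multiplying a test function by a cut-off function and using \eqref{eq:P}, we
obtain $\alpha(x,r)\le C\theta(x,r)$ and
\begin{equation}\label{eq:comp}
\theta(x,r)\le C\theta(y,s)\quad\text{if }B(x,r)\subset B(y,s)
\text{ and }s\le10r .
\end{equation}
The next four estimates follow from \eqref{eq:comp}, the boundedness of $\theta$
and the definition of $T$:
\begin{align}
\theta(x,r)^p&\le CW(x,2r),\label{eq:thW}\\
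\theta(x,r)&\le C(\log(2r/d))^{n-1}T(x,d)\qquad(r\ge d),\label{eq:thT}\\
W(x,4d)&\le W(x,d/2)+CT(x,d),\label{eq:WT}\\
T(y,d)&\le CT(x,d)\qquad(|x-y|\le d).\label{eq:TT}
\end{align}
\end{nonsec}

\begin{lem}\label{lem:energy}
Let $B=B(x,2r)$ and let $u:B\to[0,1]$ be Lipschitz with $u=1$ on
$E\cap\Bb(x,r)$. Suppose that
\begin{enumerate}
\item[(a)] $u_B\le3/4$, or
\item[(b)] $u$ has a zero on $S(x,t)$ for every $t\in(r/4,2r)$.
\end{enumerate}
Then $\theta(x,r)\le C\nu_u(B)$ and $\alpha(x,r)\le C\nu_u(A(x,r))$. In case
{\rm(b)} we also have $(u_B)^n\le C\nu_u(B)$.
\end{lem}

\begin{proof}
Let $D$ be $B$ or $A=A(x,r)$. Take a cut-off function $\varphi$ with compact
support in $D$ and $|\nabla\varphi|\le C/r$, equal to $1$ on $\Bb(x,r)$ or on
$\Bb(x,r)\setminus B(x,r/2)$, respectively.

In case (a) we have $u_D\le\frac34\cdot\frac{64}{63}<\frac45$. The test function
$\varphi(u-u_D)_+/(1-u_D)$ has energy at most $C\nu_u(D)$ by \eqref{eq:P}.

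In case (b), integration of \eqref{eq:osc} gives $\int_Au^n\le Cr^n\nu_u(A)$.
Since $|u_A-u_B|^n\le C\nu_u(B)$ by \eqref{eq:P}, we get $(u_B)^n\le C\nu_u(B)$
and then $\int_Bu^n\le Cr^n\nu_u(B)$. So the test function $\varphi u$ has
energy at most $C\nu_u(D)$.
\end{proof}

\begin{lem}\label{lem:stable}
There is $\eta\in(0,1)$, depending only on $n$, with the following property. If
$\ell\ge0$ is an integer and $\ell^{n-1}\theta(x,r)\le\eta^{n-1}$, then
\[
\theta(x,2^{-\ell}r)+\sum_{k=0}^\ell\alpha(x,2^{-k}r)\le C\theta(x,r).
\]
\end{lem}

\begin{proof}
The case $\ell=0$ is clear. Let $\ell\ge1$ and let $u$ be a test function for
$\theta(x,r)$ with $\ell^{n-1}\En(u)\le2\eta^{n-1}$. By \eqref{eq:P} and
\eqref{eq:means}, its mean over $B(x,2^{1-k}r)$ is at most
$C(\ell^{n-1}\En(u))^{1/n}$ for $0\le k\le\ell$. This is at most $3/4$ if $\eta$
is small. Apply Lemma \ref{lem:energy}(a) at each of these scales, sum, and take
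the infimum over $u$.
\end{proof}

\begin{lem}\label{lem:sum}
We have $W(x,r)\le C\Sigma(x,r)$ and $\Sigma(x,r)\le C(\theta(x,r)+W(x,r))$.
\end{lem}

\begin{proof}
Write $\theta_j=\theta(x,2^{-j}r)$ and $\alpha_j=\alpha(x,2^{-j}r)$. By
\eqref{eq:comp},
\[
c\sum_{j\ge1}\theta_j^p\le W(x,r)\le C\sum_{j\ge0}\theta_j^p .
\]

For the first inequality, subadditivity and \eqref{eq:ring} give
\begin{equation}\label{eq:sub}
\theta_j\le\alpha_j+\dots+\alpha_{j+\ell-1}+C\ell^{1-n},\qquad\ell\ge1 .
\end{equation}
Consider the dyadic blocks $J=\{i\ell,\dots,(i+1)\ell-1\}$, where $i\ge0$ and
$|J|=\ell\in\{1,2,4,\dots\}$. Call $J$ \emph{heavy} if
$\sum_{k\in J}\alpha_k\ge|J|^{1-n}$. Every heavy block contains a minimal heavy
block, and the minimal ones are disjoint. The sum of $|J|^{1-n}$ over all blocks
containing a given block $J_0$ is at most $2|J_0|^{1-n}$. Therefore
\[
\sum_{J\text{ heavy}}|J|^{1-n}\le2\Sigma(x,r).
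\]
If no heavy block of length $\ell$ meets $\{j,\dots,j+\ell-1\}$, then
$\theta_j\le C\ell^{1-n}$ by \eqref{eq:sub}. So if $\theta_j>0$, there is a least
$\ell\in\{1,2,4,\dots\}$ for which such a heavy block exists. Choose one and
call it $J(j)$. Minimality, or the boundedness of $\theta$ if $\ell=1$, gives
$\theta_j\le C|J(j)|^{1-n}$. A block $J$ equals $J(j)$ for at most $2|J|$ values
of $j$. Hence
\[
\sum_j\theta_j^p\le C\sum_{J\text{ heavy}}|J|\cdot|J|^{-n}\le C\Sigma(x,r).
\]

For the second inequality put $\ell_j=\theta_j^{-1/(n-1)}\in(0,\infty]$. If
$j\le k$, then by Lemma \ref{lem:stable} either $k-j>\eta\ell_j$ or
$\theta_k\le C\theta_j$. In both cases
\begin{equation}\label{eq:lip}
\ell_j\le C(\ell_k+k-j).
\end{equation}
Let $j_0=0$ and $j_{i+1}=j_i+\lfloor\eta\ell_{j_i}\rfloor+1$, stopping if
$\theta_{j_i}=0$. Lemma \ref{lem:stable} gives
$\Sigma(x,r)\le C\sum_i\theta_{j_i}$. We claim that, for $i\ge1$,
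\begin{equation}\label{eq:absorb}
\theta_{j_i}\le\tfrac12\theta_{j_{i-1}}+C\sum_{j_{i-1}<j\le j_i}\theta_j^p .
\end{equation}
Indeed, suppose that $\theta_{j_i}>\theta_{j_{i-1}}/2$ and write
$\ell=\ell_{j_i}$. Then $j_i-j_{i-1}\ge\eta\ell_{j_{i-1}}\ge\eta\ell/2$. Since
$\theta_j^p=\ell_j^{-n}$, inequality \eqref{eq:lip} shows that the sum in
\eqref{eq:absorb} is at least
\[
c\int_0^{\eta\ell/2}(\ell+t)^{-n}\,dt\ge c\,\ell^{1-n}=c\,\theta_{j_i}.
\]
This proves the claim. Summing \eqref{eq:absorb} over finite initial ranges of
$i$ and absorbing the first term on the right, we get
$\sum_i\theta_{j_i}\le2\theta_0+CW(x,r)$.
\end{proof}

\section{Segments and M-domains}\label{sec:M}

Let $G\subsetneq\Rn$ be a domain and $E=\Rn\setminus G$. Since $\theta$ is upper
semicontinuous, $\rho_G$ is a Borel function. Since $\theta(z,r)=0$ for
$r<\dist(z,\pa G)$, we have $\rho_G(z)\le C/\dist(z,\pa G)$. Let $a_n$ be one
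third of the area of a cap of angular radius $\pi/4$ on the unit sphere.

\begin{lem}\label{lem:segment}
There is $\ep_1\in(0,1)$, depending only on $n$, with the following property.
Let $x\in\overline G\cap\Rn$ and $W(x,4d)\le\ep_1$. Then, for all unit vectors
$e$ outside a set of area at most $a_n$, the segment $I=\{x+te:0<t\le d\}$ lies
in $G$ and
\[
\mM(\Delta(\overline I,\pa G;G))+\int_I\rho_G\,ds\le C\big(W(x,d)+T(x,d)\big).
\]
\end{lem}

\begin{proof}
We may assume that $x=0$ and $d=1$. Write $T=T(0,1)$ and $P=W(0,1)+T$. If $T=0$,
then $E$ has capacity zero, almost every $I$ misses $E$, and the left side
vanishes. So let $T>0$.

\emph{Step 1: a function of small energy.} Put
\[
N=\max\{1,\lfloor\eta T^{-1/(n-1)}/2\rfloor\},\qquad R=2^N,
\]
so that $N^{1-n}\le CT$. We have $\sum_{k=1}^N\alpha(0,2^k)\le CT$. For $N=1$
this follows from \eqref{eq:thT}. For $N\ge2$ we have $(\log2R)^{1-n}>T$, so
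$\theta(0,R)\le T$ by the definition of $T$, and Lemma \ref{lem:stable} applies
with $r=R$ and $\ell=N$. Lemma \ref{lem:sum}, \eqref{eq:thT} and \eqref{eq:thW}
now give
\[
\Sigma(0,R)\le CP,\qquad\Sigma(0,2)\le C\ep_1^{1/p}.
\]
Choose test functions $u_k$ for $\alpha(0,2^k)$, $k\le N$, with
\[
\sum_{k\le N}\En(u_k)\le CP,\qquad\sum_{k\le1}\En(u_k)\le C\ep_1^{1/p}.
\]
On $\Rn\setminus\{0\}$ define
\[
u=\sup_ku_k,\qquad\varphi(z)=\min\Big\{1,\frac{\log^+|z|}{\log R}\Big\},\qquad
U=\max\{2u-1,\varphi\}.
\]
The function $U$ is locally Lipschitz with values in $[0,1]$. It equals $1$ on
$E\setminus\{0\}$ and outside $B(0,R)$, and $\En(U)\le CP$.

\emph{Step 2: the modulus.} H\"older's inequality gives, for almost every $e$,
\[
\max_{t>0}u_k(te)^n\le(\log8)^{n-1}\int_0^\infty|\nabla u_k(te)|^nt^{n-1}\,dt .
\]
The functions $u_k$ with $k\ge2$ vanish on $\Bb(0,1)$. Hence the integral of
$\sup_{0<t\le1}u(te)^n$ over all unit vectors $e$ is at most $C\ep_1^{1/p}$. Fix
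$\ep_1$ so small that $u\le1/2$ on $I$ for all $e$ outside a set of area at most
$a_n/2$, and consider only these $e$.

Then $U=0$ on $I$, so $I\subset G$. Along every curve of
$\Delta(\overline I,\pa G;G)$ that avoids the origin, $U$ passes from $0$ to
$1$. The remaining curves have modulus zero. Thus the modulus of the family is
at most $\En(U)\le CP$.

\emph{Step 3: the line integral.} Let $z=te\in I$. If $r\le t/4$, Lemma
\ref{lem:energy}(b) applies to $U$ on $B(z,2r)$ and gives
\[
\frac{\theta(z,r)^p}r\le C\,\frac{\nu_U(B(z,2r))}r\le Cg(z),\qquad
g(z):=\int_{B(z,|z|/2)}\frac{d\nu_U(w)}{|w-z|}.
\]
If $r>t/4$, then $\theta(z,r)\le C\theta(0,s)$ for $5r\le s\le10r$ by
\eqref{eq:comp}. Consequently,
\[
\rho_G(te)\le Cg(te)+C\int_t^\infty\theta(0,s)^p\,\frac{ds}{s^2}.
\]
By Fubini's theorem and \eqref{eq:thT},
\[
\int_0^1\!\int_t^\infty\theta(0,s)^p\,\frac{ds}{s^2}\,dt
=W(0,1)+\int_1^\infty\theta(0,s)^p\,\frac{ds}{s^2}\le CP .
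\]
Moreover,
\[
\int_{\Rn}\frac{g(z)}{|z|^{n-1}}\,dz
\le C\int|w|^{1-n}\int_{B(w,|w|)}\frac{dz}{|z-w|}\,d\nu_U(w)\le CP .
\]
In polar coordinates, Chebyshev's inequality shows that $\int_0^1g(te)\,dt\le CP$
outside a further set of directions of area at most $a_n/2$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm:wiener}.}
Deleting $\infty$ from $G$ does not affect the M-condition at $x_0$. Indeed, it
suffices to test small continua, and the curves through $\infty$ have modulus
zero. So assume that $G\subsetneq\Rn$.

If $W(x_0,1)<\infty$, then $W(x_0,4d)\le\ep_1$ for small $d$. The segment
$\overline I$ of Lemma \ref{lem:segment} shows that the M-condition fails.

Conversely, let $K$ be a non-degenerate continuum with
$x_0\in K\subset G\cup\{x_0\}$ and $M_0=\mM(\Delta(K,\pa G;G))<\infty$. Choose
$r>0$ so that $K$ meets $S(x_0,t)$ for $0<t\le2r$. For each $N$ the set
\[
K_N=\{z\in K:2^{-N-2}r\le|z-x_0|\le2r\}
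\]
is compact in $G$, and $(G,K_N)$ has a test function $v$ with $\En(v)\le M_0+1$.
Lemma \ref{lem:energy}(b), applied to $1-v$, gives
$\sum_{k=0}^N\alpha(x_0,2^{-k}r)\le C(M_0+1)$. Hence $\Sigma(x_0,r)<\infty$, and
$W(x_0,r)<\infty$ by Lemma \ref{lem:sum}. The last assertion of the theorem
follows from Theorem A. \qed
\end{nonsec}

\begin{nonsec}{\bf Example.}\label{ex:cantor}
Fix $\beta>0$; constants may now depend on $\beta$. Start with a closed cube of
diameter $d_0=1$. Obtain generation $k$ by keeping, in each cube of generation
$k-1$, the $2^n$ corner cubes of diameter $d_k=3^{-k^\beta}d_{k-1}$. The
resulting Cantor set $E$ has Minkowski dimension zero. Let $G=\Sn\setminus E$. A
classical computation (cf.\ \cite[Section 5.3]{AH}) gives
\[
ck^{-\beta(n-1)}\le\theta(x,r)\le Ck^{-\beta(n-1)},\qquad
x\in E,\quad d_k\le r\le d_{k-1}.
\]
Here is the proof. The ball $\Bb(x,r)$ meets at most $C$ cubes of generation
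$k+1$, so the upper bound follows from \eqref{eq:ring}. For the lower bound, let
$u$ be a test function and let $Q$ be the cube of generation $k$ containing $x$.
Let $b_i$ be the mean of $u$ over the union of the $2^{ni}$ cubes of generation
$k+i$ in $Q$. By \eqref{eq:P}, \eqref{eq:means} and H\"older's inequality,
\[
b_0\le Ck^{\beta/p}\En(u)^{1/n},\qquad
|b_{i+1}-b_i|\le C(k+i+1)^{\beta/p}2^{-i}\En(u)^{1/n}.
\]
Since $b_i\to1$, we get $1\le Ck^{\beta/p}\En(u)^{1/n}$, as required.

It follows that, for $q>0$ and $x\in E$,
\[
\int_0^1\theta(x,r)^q\,\frac{dr}r=\infty\quad\Longleftrightarrow\quad
\beta\big(q(n-1)-1\big)\le1 .
\]
Thus $G$ is an M-domain if $\beta\le1/(n-1)$, and no boundary point satisfies the
M-condition if $\beta>1/(n-1)$. Every exponent $q\ne p$ gives a different range
of $\beta$. In particular, taking $q=1/(n-1)$ shows that all these domains are
regular for $n$-harmonic functions.
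\end{nonsec}

The next proof iterates a perforation argument familiar from homogenization
\cite{CM}.

\begin{nonsec}{\bf Proof of Theorem \ref{thm:size}.}
Suppose that the lower limit is positive and $\mathcal H^h(\pa G)=0$. Then
$\capa\pa G=0$ by \eqref{eq:ring} and subadditivity. So $\mu_G\equiv0$, and $G$
is not an M-domain by Theorem A.

Suppose now that $s_i\to0$ and $t_i:=h(s_i)\Lambda_i\to0$, where
$\Lambda_i=(\log(1/s_i))^{n-1}$. The integers
$m_i=\lceil(\Lambda_i\min\{t_i^{-1/2},\Lambda_i\})^{1/n}\rceil$ satisfy
\[
m_is_i\to0,\qquad m_i^nh(s_i)\to0,\qquad m_i^{-n}\Lambda_i\to0 .
\]
For a cube $Q$, let $B_Q$ be the concentric ball of radius $\diam Q$. For a
compact set $F$ put
\[
e(Q,F)=\inf\{\En(u):u\in W_0^{1,n}(2B_Q),\ u=1\text{ a.e.\ on }F\cap Q\}.
\]
The number $e_0=e(Q,Q)$ is positive and depends only on $n$. We construct sets
$F_0\supset F_1\supset\cdots$, each a finite union of disjoint closed cubes, such
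that $e(Q,F_k)>e_0/2$ for every cube $Q$ of $F_0,\dots,F_k$. Let $F_0$ be a cube
of diameter $1$.

Given $F_k$ and a large $i$, divide each cube of $F_k$ into $m_i^n$ equal cells.
Keep in each cell the concentric cube of diameter $s_i$, and call the union of
these cubes $F^i$. Let $Q$ be a cube of $F_0,\dots,F_k$. If $u$ competes for
$e(Q,F^i)$, then \eqref{eq:P} and \eqref{eq:means}, applied in each cell, give
\[
\int_{F_k\cap Q}|u-1|^n\,dz\le Cm_i^{-n}\Lambda_i\,\En(u).
\]
So any weak limit, as $i\to\infty$, of competitors with bounded energies equals
$1$ a.e.\ on $F_k\cap Q$. By weak compactness and lower semicontinuity,
\[
\liminf_{i\to\infty}e(Q,F^i)\ge e(Q,F_k)>e_0/2 .
\]
There are finitely many such $Q$, so we may take $F_{k+1}=F^i$ with $i$ large.
We also require that $s_i\le2^{-k}$ and that $\sum h(\diam Q')\le2^{-k}$, where
the sum is over the cubes $Q'$ of $F_{k+1}$.

The compact set $E=\bigcap F_k$ is totally disconnected and $\mathcal H^h(E)=0$.
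Thus $G=\Sn\setminus E$ is a domain with boundary $E$. Let $Q$ be any cube of the
construction and $u$ a test function for $(2B_Q,E\cap Q)$. Then $\min\{1,2u\}=1$
on $F_k\cap Q$ for large $k$, so $\En(u)\ge2^{-n-1}e_0$. By \eqref{eq:comp},
$\theta(x,r)\ge c$ for $x\in Q$ and $2\diam Q\le r\le4\diam Q$. Every $x\in E$
lies in arbitrarily small cubes $Q$, so \eqref{eq:wiener} holds at $x$. Hence $G$
is an M-domain. \qed
\end{nonsec}

\section{Estimates for the modulus metric}\label{sec:mu}

In this section $G\subsetneq\Rn$ is a domain. By \eqref{eq:comp}, applied with
the ball $B(z,5t)$, we have
\begin{equation}\label{eq:rholow}
\rho_G(z)\ge c\,\frac{\theta(x,4t)^p}t,\qquad z\in G,\quad x\in\Rn,\quad
t=|z-x|>0 .
\end{equation}

\begin{lem}\label{lem:local}
Let $x,y\in G$ and $d=|x-y|>0$. Then
\begin{enumerate}
\item $W(x,4d)\le C\kappa_G(x,y)$;
\item $W(x,4d)+T(x,d)\le C\mu_G(x,y)$;
\item if $W(x,4d)\le\ep_1$ and $W(y,4d)\le\ep_1$, then
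\[
\mu_G(x,y)+\kappa_G(x,y)\le C\big(W(x,d)+W(y,d)+T(x,d)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Integrate \eqref{eq:rholow} along a curve from $x$ to $y$.

(2) Let $K$ be a curve from $x$ to $y$ in $G$, let $v$ be a test function for
$(G,K)$, and put $u=1-v$. Lemma \ref{lem:energy}(b) applies with centre $x$ for
all $r\le d/2$. It gives $\Sigma(x,d/2)\le C\En(v)$ and
$(u_{B(x,d)})^n\le C\En(v)$. By \eqref{eq:means},
\[
(u_{B(x,2r)})^n\le C(\log(2r/d))^{n-1}\En(v),\qquad r\ge d .
\]
If this mean exceeds $3/4$, then $(\log(2r/d))^{1-n}\le C\En(v)$. Otherwise
$\theta(x,r)\le C\En(v)$ by Lemma \ref{lem:energy}(a). Hence
$T(x,d)\le C\En(v)$. Lemma \ref{lem:sum} and \eqref{eq:WT} give
$W(x,4d)\le C\En(v)$. Take the infimum over $v$ and $K$.

(3) Let $e$ be a unit vector making an angle at most $\pi/4$ with $y-x$, and let
$e'$ be its reflection in the hyperplane $(y-x)^\perp$. The segments $[x,x+de]$
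and $[y,y+de']$ meet. These vectors $e$ form a set of area $3a_n$, so for one of
them both segments satisfy the conclusion of Lemma \ref{lem:segment}. Their
union contains a curve from $x$ to $y$. The claim follows from the subadditivity
of the modulus and \eqref{eq:TT}.
\end{proof}

For large distances we need a Hardy inequality. When $\pa G$ is uniformly
perfect and unbounded, it is the inequality of A.~Ancona \cite{An} and
J.~L.~Lewis \cite{Le}. Hardy inequalities with capacitary weights in arbitrary
open sets, which V.~Maz'ya had asked for, were recently obtained in
\cite{CXY,CFX,Ha}. We give a direct proof of the form that we use.

\begin{lem}\label{lem:hardy}
Every Lipschitz function $v$ with compact support in $G$ satisfies
\[
\int_G|v|^n\rho_G^n\,dz\le C\En(v).
\]
\end{lem}

\begin{proof}
In the first three steps we assume that $0\le v\le1$ and $\En(v)>0$. For
$j\in\Z$ choose a maximal $2^{-j-1}$-separated set $Z_j\subset\Rn$. Let $\cB$
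consist of the balls $B(a,2^{-j})$ with $a\in Z_j$, $j\in\Z$. For $B=B(a,r)$
write $\theta(B)=\theta(a,r)$, and put
\[
\cB_\lambda=\{B\in\cB:v_{2B}\ge1/2,\ \theta(B)>\lambda\},\qquad\lambda\ge0 .
\]
Steps 1 and 2 will show that
\begin{equation}\label{eq:count}
\card\cB_\lambda\le C\lambda^{-p}\En(v),\qquad\lambda>0 .
\end{equation}
We may assume that $\cB_\lambda\ne\emptyset$, so that $\lambda\le C$. Let $L\ge3$
be the least integer with $\omega_{n-1}((L-2)\log2)^{1-n}\le\lambda/2$. Then
$L\le C\lambda^{-1/(n-1)}$.

\emph{Step 1: the energy is not concentrated.} We claim that
\begin{equation}\label{eq:spread}
\nu_v\big(3B\setminus B(\xi,2^{-L}r)\big)\ge c_1\lambda
\end{equation}
for every $B\in\cB_\lambda$ of radius $r$ and every $\xi\in\Rn$, with
$c_1=c_1(n)>0$. Put $B'=B(\xi,2^{-L}r)$ and $D=2B'\setminus\overline{B'}$. Let
$\psi$ be a cut-off function with $\psi=0$ on $B'$, $\psi=1$ outside $2B'$ and
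$|\nabla\psi|\le2^L/r$. Set $\tilde v=\psi v+(1-\psi)v_D$. If $2B'$ meets $2B$,
then $2B'\subset3B$. Hence in all cases, by \eqref{eq:P},
\[
\nu_{\tilde v}(2B)\le C\nu_v(3B\setminus B').
\]
Also $\tilde v_{2B}\ge1/2-2^{-Ln}\ge1/4$. Lemma \ref{lem:energy}(a), applied to
$1-\tilde v$ and the closed set $E\setminus2B'$, gives
\[
\capa\big(2B,\overline B\cap E\setminus2B'\big)\le C\nu_v(3B\setminus B').
\]
If $\overline B\cap\overline{2B'}$ contains a point $\zeta$, then it lies in
$\Bb(\zeta,2^{2-L}r)$, and $B(\zeta,r)\subset2B$. So its capacity in $2B$ is at
most $\lambda/2$. Since $\theta(B)>\lambda$, subadditivity gives
\eqref{eq:spread}.

\emph{Step 2: counting.} Say that a finite set $X$ \emph{splits} a ball
$B\in\cB$ of radius $r$ if $3B$ contains two points of $X$ at distance at least
$2^{-L}r$. We show that $X$ splits at most $CL\card X$ balls. This is a count of
the kind used for well-separated pairs \cite{CK}.

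Choose maximal $2^{-j}$-separated subsets $X_j$ of $X$ with $X_j\subset X_{j+1}$,
$j\in\Z$. If $X$ splits a ball $B$ of radius $2^{-j}$, then $4B$ contains two
distinct points of $X_{j+L+1}$. Their distance is less than $2^{3-j}$, so one of
them is not in $X_{j-3}$. A point of $X$ belongs to
$X_{j+L+1}\setminus X_{j-3}$ for at most $L+4$ values of $j$. For each $j$ it
lies in at most $C$ of the balls $4B$. This proves the bound.

Let $N=\lceil\En(v)/(c_1\lambda)\rceil$. By \eqref{eq:spread} we have
$\En(v)\ge c_1\lambda$, so $N\le C\En(v)/\lambda$. Let $X$ consist of $2N$
independent random points with distribution $\nu_v/\En(v)$, and let
$B\in\cB_\lambda$. By \eqref{eq:spread}, with probability at least $1-e^{-1}$ one
of the first $N$ points lies in $3B$. Let $\xi$ be the first such point. With
conditional probability at least $1-e^{-1}$, one of the last $N$ points lies in
$3B\setminus B(\xi,2^{-L}r)$. So $X$ splits $B$ with probability at least $1/3$.
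Taking expectations gives $\card\cB_\lambda\le CLN$, which proves
\eqref{eq:count}.

\emph{Step 3: the set where $v=1$.} Since $\theta\le C$ and $np>p$, estimate
\eqref{eq:count} yields
\[
\sum_{B\in\cB_0}\theta(B)^{np}
=np\int_0^C\lambda^{np-1}\card\cB_\lambda\,d\lambda\le C\En(v).
\]
Let $v(z)=1$ and $r>0$. There is $B\in\cB$ with radius $r_B\in[2r,4r)$ that
contains $B(z,r)$, and $\theta(z,r)\le C\theta(B)$. If $v_{2B}<1/2$, then
\eqref{eq:riesz} gives $1/r\le Cg(z)$, where $g$ is the Hardy--Littlewood maximal
function of $|\nabla v|$. Therefore
\[
\rho_G(z)^n\le Cg(z)^n+C\sum_{B\in\cB_0}\theta(B)^{np}r_B^{-n}\chi_B(z).
\]
By the maximal theorem, $\int_{\{v=1\}}\rho_G^n\,dz\le C\En(v)$.

\emph{Step 4: truncation.} For general $v$ we follow Maz'ya \cite{Maz}. Apply
Step 3 to $\min\{1,(2^{-k}|v|-1)_+\}$, $k\in\Z$, to get
\[
\int_{\{2^{k+1}\le|v|<2^{k+2}\}}|v|^n\rho_G^n\,dz
\le C\nu_v(\{2^k<|v|<2^{k+1}\}).
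\]
Summation over $k$ completes the proof.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm:main}.}
By parts (1) and (2) of Lemma \ref{lem:local}, applied at $x$ and at $y$, there
is $\ep_0=\ep_0(n)>0$ such that the hypothesis of part (3) holds whenever
\[
\min\{\mu_G(x,y),\kappa_G(x,y)\}\le\ep_0 .
\]
The three parts together prove the theorem for such pairs. Since $T\le C$, we
obtain, for all $x,y\in G$,
\begin{gather}
\kappa_G(x,y)\le\ep_0\quad\Longrightarrow\quad\mu_G(x,y)\le C,\label{eq:small1}\\
\mu_G(x,y)\ge c\min\{\kappa_G(x,y),1\}.\label{eq:small2}
\end{gather}

Write $\kappa=\kappa_G(x,y)$. If $\kappa>\ep_0$, take a curve from $x$ to $y$
with $\int\rho_G\,ds\le2\kappa$. Divide it into at most $3\kappa/\ep_0$ arcs, on
each of which the integral is at most $\ep_0$. The triangle inequality and
\eqref{eq:small1} give $\mu_G(x,y)\le C\kappa$. This proves the first inequality
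of the theorem.

For the second inequality, by Lemma \ref{lem:local}(2) and \eqref{eq:small2} it
remains to prove that $\kappa\le C\mu_G(x,y)$ when $\kappa\ge1$. We localize with
the distance function of the Hardy weight, as in Agmon's method \cite{Ag}. The
function $f=\kappa_G(x,\cdot)$ is locally Lipschitz in $G$. Differentiation along
lines parallel to the axes shows that $|\nabla f|\le\sqrt n\,\rho_G$ almost
everywhere.

Let $K$ be a curve from $x$ to $y$ in $G$ and $v$ a test function for $(G,K)$.
For $i=1,\dots,\lfloor\kappa\rfloor$ choose a subcurve $K_i$ on which
$i-1\le f\le i$ and at whose endpoints $f$ equals $i-1$ and $i$. These endpoints
have $\kappa_G$-distance at least $1$, so $\capa(G,K_i)\ge c$ by
\eqref{eq:small2}. The function $v\cdot(1-\dist(f,[i-1,i]))_+$ is a test function
for $(G,K_i)$. Hence
\[
c\le\int_{\{i-2<f<i+1\}}\big(|\nabla v|^n+v^n\rho_G^n\big)\,dz .
\]
Each point lies in at most three of these sets. Summing and applying Lemma
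\ref{lem:hardy}, we get $\lfloor\kappa\rfloor\le C\En(v)$. Take the infimum over
$v$ and $K$. \qed
\end{nonsec}

\section{Application to completions and uniform domains}\label{sec:appl}

\begin{nonsec}{\bf Proof of Corollary \ref{cor:completion}.}
By \cite[Lemma 4.6]{SVZ}, the metric $\mu_G$ induces the usual topology on $G$,
and $\mu_G\ge c\min\{q,c_G\}$, where $q$ is the chordal metric and $c_G>0$. So
every $\mu_G$-Cauchy sequence converges in $\Sn$, and equivalent sequences have
the same limit. If the limit is in $G$, the sequence converges in $(G,\mu_G)$.

Fix $x_0\in\pa G$. By Theorem \ref{thm:wiener}, condition \eqref{eq:wiener} is
M\"obius invariant, so we may assume that $G\subset\Rn$ and $x_0\ne\infty$.
Suppose that $x_j\to x_0$ is a $\kappa_G$-Cauchy sequence. By Theorem
\ref{thm:main}, this covers all $\mu_G$-Cauchy sequences with limit $x_0$. Put
$r_j=|x_j-x_0|$. By \eqref{eq:rholow},
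\[
\int_{r_j}^{r_1}\theta(x_0,4t)^p\,\frac{dt}t\le C\kappa_G(x_1,x_j),
\]
so $W(x_0,1)<\infty$. Lemma \ref{lem:local}(1) gives
$W(x_j,r_j)\le C\liminf_k\kappa_G(x_j,x_k)$, which tends to $0$. By
\eqref{eq:comp}, $W(x_j,R)\le W(x_j,r_j)+CW(x_0,2R)$. Hence
\begin{equation}\label{eq:tight}
\lim_{R\to0}\limsup_{j\to\infty}W(x_j,R)=0 .
\end{equation}

On the other hand, \eqref{eq:thW} gives
\[
T(x,d)\le CW(x,2R)^{1/p}+(\log(2R/d))^{1-n},\qquad d\le R .
\]
With Lemma \ref{lem:local}(3), this shows that every sequence in $G$ that tends
to $x_0$ and satisfies \eqref{eq:tight} is $\mu_G$-Cauchy. Interlacing two
sequences preserves \eqref{eq:tight}. So any two $\mu_G$-Cauchy sequences with
limit $x_0$ are equivalent.

Finally, let $W(x_0,1)<\infty$. Lemma \ref{lem:segment} provides a segment
$I\subset G$ ending at $x_0$ with $\int_I\rho_G\,ds<\infty$. A sequence tending
to $x_0$ along $I$ is $\kappa_G$-Cauchy. It therefore satisfies \eqref{eq:tight}
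and is $\mu_G$-Cauchy. \qed
\end{nonsec}

We recall the following facts; see \cite[Section 2]{SVZ}. The metrics $\delta_G$
and $\sigma_G$ are M\"obius invariant, $\delta_G\le\sigma_G$, and $G$ is
\emph{uniform} if $\sigma_G\le a\,\delta_G$ for some $a$. For $G\subsetneq\Rn$ we
have $k_G\le\sigma_G\le2k_G$ and $j_G\le\delta_G\le2j_G$, where
\[
j_G(x,y)=\log\Big(1+\frac{|x-y|}{\min\{\dist(x,\pa G),\dist(y,\pa G)\}}\Big).
\]
By a theorem of F.~W.~Gehring and B.~G.~Osgood \cite{GO}, such a domain is
uniform if $k_G\le a_1j_G+a_2$ for some constants $a_1,a_2$. A compact set with
at least two points is \emph{uniformly perfect} if the rings separating it have
bounded moduli.

\begin{nonsec}{\bf Proof of Corollary \ref{cor:UP}.}
We may assume that $\infty\in\pa G$. If $\pa G$ is uniformly perfect, so is
$\Sn\setminus G$ \cite[Lemma 3.5]{SVZ}. By a theorem of P.~J\"arvi and
M.~Vuorinen \cite[Theorem 4.1]{JV}, there is then $\theta_0>0$ with
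$\theta(a,r)\ge\theta_0$ for all $a\in E$ and $r>0$. For $z\in G$ and
$r=\dist(z,\pa G)$, estimate \eqref{eq:comp} gives $\theta(z,2r)\ge c\theta_0$.
Hence $\rho_G(z)\ge c\theta_0^p/r$, and Theorem \ref{thm:main} yields
\[
\mu_G\ge c\,\theta_0^p\,k_G\ge\tfrac12c\,\theta_0^p\,\sigma_G .
\]
Conversely, $\mu_G\ge b\,\sigma_G$ implies $\mu_G\ge b\,\delta_G$, so $\pa G$ is
uniformly perfect by \cite[Theorem 1.2]{SVZ}.

If $\pa G$ is uniformly perfect and $\mu_G\le d_1\delta_G+d_2$, then
$b\,k_G\le2d_1j_G+d_2$, so $G$ is uniform. Conversely, Theorem \ref{thm:main}
gives $\mu_G\le C(k_G+1)$ in every domain, and for uniform $G$ this is at most
$C(a\,\delta_G+1)$. \qed
\end{nonsec}

\begin{thebibliography}{99}
\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential
Theory}, Springer, 1996.
\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
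\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains
in $\Rn$, J. London Math. Soc. (2) 34 (1986), 274--290.
\bibitem{CK} P.~B.~Callahan and S.~R.~Kosaraju, A decomposition of
multidimensional point sets with applications to $k$-nearest-neighbors and
$n$-body potential fields, J. ACM 42 (1995), 67--90.
\bibitem{CFX} Y.~Chen, R.~L.~Frank, J.~Xiao, D.~Yang, W.~Yuan and Y.~Zhang, Sharp
fractional capacitary-distance Hardy inequalities, arXiv:2611.22706.
\bibitem{CXY} Y.~Chen, J.~Xiao, D.~Yang, W.~Yuan and Y.~Zhang, Capacitary trapping
and Brownian escape: a sharp Hardy principle for absorbing media,
arXiv:2608.26663.
\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in
\emph{Topics in the Mathematical Modelling of Composite Materials},
Birkh\"auser, 1997, 45--93.
\bibitem{Fl} A.~N.~Fletcher, Schwarz--Pick and Denjoy--Wolff for uniformly
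quasiregular maps, arXiv:2610.00312.
\bibitem{Ge} F.~W.~Gehring, Rings and quasiconformal mappings in space, Trans.
Amer. Math. Soc. 103 (1962), 353--393.
\bibitem{GO} F.~W.~Gehring and B.~G.~Osgood, Uniform domains and the
quasi-hyperbolic metric, J. Analyse Math. 36 (1979), 50--74.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Ha} T.~Hara, Capacitary Hardy inequalities, Dirichlet boundary
conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.
\bibitem{HKV} P.~Hariri, R.~Kl\'en and M.~Vuorinen, \emph{Conformally Invariant
Metrics and Quasiconformal Mappings}, Springer, 2020.
\bibitem{JV} P.~J\"arvi and M.~Vuorinen, Uniformly perfect sets and quasiregular
mappings, J. London Math. Soc. (2) 54 (1996), 515--529.
\bibitem{Le} J.~L.~Lewis, Uniformly fat sets, Trans. Amer. Math. Soc. 308 (1988),
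177--196.
\bibitem{LM} P.~Lindqvist and O.~Martio, Two theorems of N.~Wiener for solutions
of quasilinear elliptic equations, Acta Math. 155 (1985), 153--171.
\bibitem{Mar} O.~Martio, Equicontinuity theorem with an application to
variational integrals, Duke Math. J. 42 (1975), 569--581.
\bibitem{MS} O.~Martio and J.~Sarvas, Density conditions in the $n$-capacity,
Indiana Univ. Math. J. 26 (1977), 761--776.
\bibitem{Maz70} V.~Maz'ya, On the continuity at a boundary point of solutions of
quasi-linear elliptic equations, Vestnik Leningrad. Univ. 25 (1970), no.~13,
42--55.
\bibitem{Maz} V.~Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{RSV} O.~Rainio, T.~Sugawa and M.~Vuorinen, Uniformly perfect sets,
Hausdorff dimension, and conformal capacity, arXiv:2305.16723.
\bibitem{SVZ} T.~Sugawa, M.~Vuorinen and T.~Zhang, Conformally invariant complete
metrics, Math. Proc. Cambridge Philos. Soc. 174 (2023), 273--300. Numbering as in
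arXiv:2009.06465.
\bibitem{Vu} M.~Vuorinen, \emph{Conformal Geometry and Quasiregular Mappings},
Lecture Notes in Math. 1319, Springer, 1988.
\end{thebibliography}
\end{document}
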